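# An intrinsic characterisation of definable additive categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prest and Rajani showed that small abelian categories, locally coherent Grothendieck categories and definable additive categories form (anti-)equivalent 2-categories. We characterise definable additive categories by four intrinsic axioms, answering a question of Prest. We also extend the equivalence between locally coherent and definable categories: the first three axioms describe a strictly larger 2-category, which is equivalent to that of coherently assembled abelian categories. Finally, we answer negatively a question of Kuber and Rosický on weakly definable categories.

## 1. Introduction

Categories and functors are additive unless stated otherwise. A category is *definable* if it is equivalent to a full subcategory of a module category, over a small preadditive category, that is closed under products, directed colimits and pure subobjects. An *interpretation functor* is a functor preserving products and directed colimits.

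### Previous results

The theorem of Prest and Rajani ([PR], [P, Theorem 1.1]) gives equivalences of 2-categories
$$\mathbb{ABEX}^{\rm op}\simeq\mathbb{DEF}\simeq\mathbb{COH}.$$
A small abelian category $\mathcal A$ corresponds to the definable category $\mathrm{Ex}(\mathcal A,\mathbf{Ab})$. A locally coherent Grothendieck category $\mathcal H$ corresponds to the category $\mathrm{Abs}(\mathcal H)$ of its fp-injective objects. Prest also showed [P, §3.2] that a functor on pure-injectives extends to an interpretation functor if it preserves products and all those directed colimits which are pure-injective.

This theorem describes definable categories only through a representation. The same is true of its later non-additive [KR], enriched [LT] and monoidal [W] versions. Prest [P, §3.1] asks for a list of category-theoretic properties which cuts out exactly the definable categories.

Kuber and Rosický repeat the question and give the best partial answer I know [KR, §§2.1–2.2]. Conditions (D1) and (D2) below are necessary. Being finitely accessible with products is sufficient, which in the additive case goes back to [CB]. They also ask [KR, §2.3] whether every *weakly definable* category is definable. Here weakly definable means equivalent to a full subcategory of a locally finitely presentable category closed under products and directed colimits.

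### The axioms

All filters are proper. In a category with products and directed colimits, the *reduced power* of $X$ by a filter $F$ is
$$X^F=\varinjlim_{J\in F}X^J .$$
It is functorial in $X$, and there is a natural diagonal $\delta:X\to X^F$. A morphism $f$ is *split* if $f=fgf$ for some $g$.

For $f:X\to Y$ and $g:X\to Z$, write $f\preceq g$ if $\delta g:X\to Z^F$ factors through $f$ for some filter $F$. Under (D2) this is a preorder, by Lemma 1(b). Let $\mathcal L(X)$ be the associated partial order.

* **(D1)** $\mathcal D$ is accessible and has products and directed colimits.
* **(D2)** Products distribute over directed colimits. That is, for directed systems $(X_{ij})_{j\in J_i}$, $i\in I$, the canonical morphism
$$\varinjlim_{(j_i)\in\prod J_i}\ \prod_i X_{ij_i}\longrightarrow\prod_i\varinjlim_{j}X_{ij}$$
is invertible.
* **(D3)** For every morphism $f$ and every filter $F$:
  * **(a)** if $f^F$ is invertible, so is $f$;
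  * **(b)** if $f^F$ is split, then $f$ has a kernel, and $(-)^F$ preserves it.
* **(D4)** Each $\mathcal L(X)$ is an algebraic lattice, that is, a complete lattice in which every element is a join of compact elements.

### New results

**Theorem A.** *For an additive category $\mathcal D$ the following are equivalent.*

1. *$\mathcal D$ is definable.*
2. *$\mathcal D$ satisfies (D1)–(D4).*
3. *$\mathcal D$ satisfies (D1) and (D3b), and the interpretation functors $\mathcal D\to\mathbf{Ab}$ jointly reflect isomorphisms.*

Thus small abelian categories are dual to the categories satisfying (D1)–(D4).

Dropping (D4) gives a larger equivalence. Following Efimov [E2], a Grothendieck category $\mathcal G$ is *coherently assembled* if $\varinjlim:\mathrm{Ind}(\mathcal G)\to\mathcal G$ has an exact left adjoint. For such $\mathcal G$ put
$$\mathrm{Abs}(\mathcal G)=\{A\in\mathcal G: A^F\text{ is injective for some filter }F\}.$$
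A *coherent morphism* is a functor $f_*:\mathcal G\to\mathcal G'$ which preserves directed colimits and has an exact left adjoint $f^*$. As 2-cells we take natural transformations between the functors $f_*$. For locally coherent categories, $f_*$ preserves directed colimits exactly when $f^*$ preserves finitely presented objects, so we recover the morphisms of $\mathbb{COH}$.

**Theorem B.** *The assignment $\mathcal G\mapsto\mathrm{Abs}(\mathcal G)$ is an equivalence of 2-categories (a biequivalence) from coherently assembled categories and coherent morphisms to categories satisfying (D1)–(D3) and interpretation functors. The category $\mathrm{Abs}(\mathcal G)$ is definable if and only if $\mathcal G$ is locally coherent.*

Call $N$ *pure-injective* if every diagonal $N\to N^F$ is a split monomorphism. In a definable category this is the usual notion. The next theorem strengthens Prest's extension theorem even for definable categories, since it requires only ultrapowers to be preserved.

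**Theorem C.** *Let $\mathcal D$ and $\mathcal D'$ satisfy (D1)–(D3). Restriction is an equivalence from the category of interpretation functors $\mathcal D\to\mathcal D'$ to the category of functors $\mathrm{Pinj}(\mathcal D)\to\mathcal D'$ which preserve products and those ultrapowers that are pure-injective.*

Section 7 shows that Theorem B covers new categories, such as soft sheaves on $[0,1]$. It also gives a weakly definable category which is not definable. The characterisation of non-additive definable categories is not treated here.

The idea of defining purity by ultrapowers and then requiring suitable kernels is suggested in [P, §3.1]. Recovering a Grothendieck category from pure-injectives is an idea from [Kr]; see also [SS].

## 2. Preliminaries

**Lemma 1.** *Consider categories with products and directed colimits.*

(a) *The diagonal $X\to X^F$ is a directed colimit of split monomorphisms. On a Grothendieck category, $(-)^F$ is left exact and faithful, and reflects isomorphisms.*

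(b) *Under (D2), $(X^F)^{F'}\cong X^{F''}$ compatibly with diagonals, where $F''$ is the Fubini product of the filters. If $F$ and $F'$ are ultrafilters, so is $F''$.*

(c) *A product-preserving functor preserves pure-injectivity.*

*Proof.* (a) The diagonal is the colimit of the split monomorphisms $X\to X^J$. In a Grothendieck category it is therefore monic, so $(-)^F$ is faithful and reflects monomorphisms and epimorphisms. Products and directed colimits are left exact there.

(b) By (D2), $(X^F)^{F'}$ is the directed colimit of the powers of $X$ indexed by the sets $\bigsqcup_{i\in J'}J_i$, with $J'\in F'$ and $J_i\in F$. These sets form a base of the Fubini product. The assertion about ultrafilters is standard.

(c) If $\Phi$ preserves products, there is a comparison morphism $c:(\Phi N)^F\to\Phi(N^F)$ with $c\,\delta_{\Phi N}=\Phi\delta_N$. If $\delta_N$ has a left inverse, so does $\delta_{\Phi N}$. ∎

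Idempotents split in a category with directed colimits. So a split morphism $f=fgf$ has a kernel, namely the image of $1-gf$, and every functor preserves this kernel.

We use two standard facts.

**(F1)** ([CB], [Kr], [P2, §11].) The definable categories are, up to equivalence, the categories of fp-injective objects of locally coherent categories. They include all finitely accessible categories with products.

A locally coherent $\mathcal H$ is the category of left exact functors $(\mathcal H^{\rm fp})^{\rm op}\to\mathbf{Ab}$. Kernels, products and directed colimits are computed pointwise, and the fp-injective objects are the exact functors. A short exact sequence is pure if and only if it is pointwise exact, if and only if it is a directed colimit of split sequences. Pure monomorphisms are closed under composition, products and directed colimits. Every monomorphism with fp-injective domain is pure.

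**(F2)** ([P1, 4.2.19], [P2, 21.3].) For every small preadditive category $\mathcal R$ there is an ultrafilter $U$ such that $M^U$ is pure-injective, equivalently algebraically compact, for every $\mathcal R$-module $M$.

Take $\mathcal R=\mathcal H^{\rm fp}$. Then every pure monomorphism of $\mathcal H$ with domain $M^U$ splits. In particular $M^U$ is injective whenever $M$ is fp-injective. Conversely, if some $M^F$ is injective then $M$ is an exact functor, because $(-)^F$ is exact and faithful on $\mathbf{Ab}$. So our two meanings of $\mathrm{Abs}(\mathcal H)$ agree.

A *presentation* of a Grothendieck category $\mathcal G$ consists of a locally coherent $\mathcal H$ and a colimit-preserving functor $q:\mathcal H\to\mathcal G$ with an exact, fully faithful left adjoint $l$. Then $q$ also preserves limits and has a right adjoint $s$, and $ql\cong\mathrm{id}\cong qs$. Both $q$ and $s$ preserve injectives, since their left adjoints are exact.

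The following reformulation is the only description of coherently assembled categories that we use.

**Lemma 2.** *A Grothendieck category is coherently assembled if and only if it has a presentation.*

*Proof.* If $\mathcal G$ is coherently assembled, its $\omega_1$-presentable objects form an exact abelian subcategory $\mathcal G^{\omega_1}$, and the fully faithful left adjoint of $\varinjlim$ takes values in $\mathrm{Ind}(\mathcal G^{\omega_1})$ ([E1, §1], [E2, §1]). Take $\mathcal H=\mathrm{Ind}(\mathcal G^{\omega_1})$ and $q=\varinjlim$.

Conversely, compose $l:\mathcal G\to\mathcal H=\mathrm{Ind}(\mathcal H^{\rm fp})$ with $\mathrm{Ind}(q|_{\mathcal H^{\rm fp}})$ to get an exact functor $\hat l:\mathcal G\to\mathrm{Ind}(\mathcal G)$. For an ind-object $(M_i)$,
$$\mathrm{Hom}(\hat lX,(M_i))\cong\mathrm{Hom}(lX,\varinjlim sM_i)\cong\mathrm{Hom}(X,\varinjlim M_i).$$
So $\hat l$ is left adjoint to $\varinjlim$. ∎

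As in the theory of continuous categories [JJ], [E1], call $a:Y\to Z$ *compact* if its composite with any morphism from $Z$ to a directed colimit $\varinjlim M_i$ factors through some $M_i$. Compact morphisms form a two-sided ideal. Given a presentation,
$$\text{if }B\in\mathcal H^{\rm fp}\text{ and }b:B\to lZ,\text{ then }qb:qB\to Z\text{ is compact.}\tag{1}$$
Indeed, $B\to lZ\to\varinjlim lM_i$ factors through some $lM_i$, and we apply $q$.

## 3. The category $\mathrm{Abs}(\mathcal G)$

Fix a coherently assembled $\mathcal G$, a presentation $(\mathcal H,q,l)$, and an ultrafilter $U$ as in (F2) for $\mathcal H^{\rm fp}$.

**Proposition 3.**

(a) *If $M\to M'$ is a pure monomorphism in $\mathcal H$ and $qM'\in\mathrm{Abs}(\mathcal G)$, then $(qM)^U$ is injective. In particular, $A\in\mathrm{Abs}(\mathcal G)$ if and only if $A^U$ is injective.*

(b) *$\mathrm{Abs}(\mathcal G)$ is closed under products and directed colimits. If $A\to A'$ is a directed colimit of split monomorphisms in $\mathcal G$ and $A'\in\mathrm{Abs}(\mathcal G)$, then $A\in\mathrm{Abs}(\mathcal G)$.*

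(c) *For $A\in\mathrm{Abs}(\mathcal G)$ put $B=A^U/A$, and let $d_A$ be the composite $A^U\to B\to B^U$. Then $d_A$ is a morphism between injectives, functorial in $A$, and $(d_A)^U$ is split. The sequence*
$$0\to A\to A^U\xrightarrow{d_A}B^U$$
*is exact. It stays exact under every interpretation functor from $\mathrm{Abs}(\mathcal G)$ to a Grothendieck category.*

(d) *$\mathrm{Abs}(\mathcal G)$ satisfies (D1)–(D3). Its pure-injective objects are the injective objects of $\mathcal G$.*

*Proof.* The functor $q$ commutes with reduced powers and preserves injectives. So $(qM)^U=q(M^U)$ is injective for every fp-injective $M$. Taking $M=sE$ shows that $E^U$ is injective for every injective $E\in\mathcal G$.

(a) Composing with a diagonal of $M'$, we may assume that $E=qM'$ is injective. The pure monomorphism $M^U\to M'^U$ splits by (F2). Hence $(qM)^U$ is a summand of the injective object $E^U$. For the last assertion take $M=M'=lA$.

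(b) Let the objects $A_i$ lie in $\mathrm{Abs}(\mathcal G)$. For products, apply (a) to $\prod lA_i\to\prod(lA_i)^U$. The functor $q$ sends the target to the injective object $\prod A_i^U$.

For directed colimits, apply (a) to $\varinjlim lA_i\to\varinjlim(lA_i)^U$. Here $q$ sends the target to
$$\varinjlim A_i^U\cong q\big(\varinjlim s(A_i^U)\big).$$
This lies in $\mathrm{Abs}(\mathcal G)$ because $\varinjlim s(A_i^U)$ is fp-injective.

For the last assertion, apply (a) to the pure monomorphism $lA\to lA'$.

(c) The sequence $0\to A\to A^U\to B\to0$ is the directed colimit of the split sequences $0\to A\to A^J\to A^J/A\to0$. All these objects lie in $\mathrm{Abs}(\mathcal G)$ by (b), so $A^U$ and $B^U$ are injective. Also $B\to B^U$ is a directed colimit of split monomorphisms in $\mathrm{Abs}(\mathcal G)$. This proves both exactness assertions.

The sequence $0\to lA\to(lA)^U\to(lA)^U/lA\to0$ is pure, so it stays exact under $(-)^U$. Applying $q$ shows that
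$$0\to A^U\to(A^U)^U\to B^U\to0$$
is exact. It splits because $A^U$ is injective. The monomorphism $(\delta_B)^U$ splits because $B^U$ is injective. Thus $(d_A)^U$ is a split epimorphism followed by a split monomorphism.

(d) Choose $\lambda$ such that $\mathcal G$ is locally $\lambda$-presentable. Every $\lambda$-pure morphism of $\mathcal G$ is a directed colimit of split monomorphisms [AR, 2.30]. So by (b), $\mathrm{Abs}(\mathcal G)$ is closed under directed colimits and $\lambda$-pure subobjects. Such a subcategory is accessible [AR, 2.36]. This gives (D1).

Axiom (D2) holds pointwise in $\mathcal H$. It holds in $\mathcal G$ because $q$ preserves products and colimits and $ql\cong\mathrm{id}$. It passes to $\mathrm{Abs}(\mathcal G)$ by (b). Axiom (D3a) follows from Lemma 1(a).

For (D3b), let $f:A\to A'$ have $f^F$ split, and let $Z$ be its kernel in $\mathcal G$. Then $Z^F=\ker f^F$ is a summand of $A^F$. By (b), first $Z^F$ and then $Z$ lie in $\mathrm{Abs}(\mathcal G)$, as required.

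Finally, injectives are pure-injective because diagonals are monic. A pure-injective $A$ is a summand of $A^U$, so is injective. ∎

**Remark.** Dusman and Pavlov [DP] call $A$ *CM-injective* if $\mathrm{Ext}^1(a,A)=0$ for every compact morphism $a$. They prove that these objects are closed under directed colimits when $\mathcal G$ is coherently assembled.

Their class is $\mathrm{Abs}(\mathcal G)$. If $A\in\mathrm{Abs}(\mathcal G)$, every extension with kernel $A$ is pulled back from $0\to A\to A^U\to B\to0$. This is a directed colimit of split sequences, so the extension splits after pullback along a compact morphism. Conversely, let $A$ be CM-injective and take $0\to A\to E\to Z\to0$ with $E$ injective. Write $lZ=\varinjlim B_i$ with $B_i\in\mathcal H^{\rm fp}$. By (1), the pullbacks along $qB_i\to Z$ split, so Proposition 3(b) applies to $A\to E$.

## 4. Reconstruction

**Theorem 4.** *If $\mathcal D$ satisfies (D1)–(D3), then $\mathcal D\simeq\mathrm{Abs}(\mathcal G)$ for a coherently assembled $\mathcal G$.*

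*Proof.* **Step 1: a product-preserving reflection.** This step follows [KR, §2.2]. Let $\mathcal D$ be $\kappa$-accessible and let $\mathcal C$ be its category of $\kappa$-presentable objects. Let $\mathcal K=\mathrm{Ind}(\mathcal C)$ be the category of flat right $\mathcal C$-modules. The restricted Yoneda functor $y:\mathcal D\to\mathcal K$ is fully faithful. It has a left adjoint $L$, given by $L(\varinjlim yC_j)=\varinjlim C_j$.

If $M_i=\varinjlim_j yC_{ij}$, then in the module category
$$\prod_iM_i=\varinjlim_{(j_i)}\ y\Big(\prod_iC_{ij_i}\Big).$$
So $\mathcal K$ has products, and $L$ preserves them by (D2).

By (F1) we may identify $\mathcal K$ with $\mathrm{Abs}(\mathcal H)$ for a locally coherent $\mathcal H$. Choose $U$ as in (F2). The pure-injectives of $\mathcal K$ are the injectives of $\mathcal H$. Both $y$ and $L$ preserve pure-injectivity by Lemma 1(c). Consequently:

* $N\in\mathcal D$ is pure-injective if and only if $yN$ is injective. In particular $\mathrm{Pinj}(\mathcal D)$ is closed under products.
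* $X^U\cong L((yX)^U)$ is pure-injective for every $X\in\mathcal D$.

**Step 2: the category $\mathcal G$.** Put
$$\mathcal S=\{M\in\mathcal H:\mathrm{Hom}(M,yN)=0\text{ for all }N\in\mathrm{Pinj}(\mathcal D)\}.$$
This is a localising subcategory, since the objects $yN$ are injective. Let $q:\mathcal H\to\mathcal G=\mathcal H/\mathcal S$ be the quotient functor and $s$ its fully faithful right adjoint. By [Ga, Ch. III], $s$ identifies $\mathrm{Inj}(\mathcal G)$ with the injectives $E$ of $\mathcal H$ satisfying $\mathrm{Hom}(\mathcal S,E)=0$.

These $E$ are, up to isomorphism, exactly the objects $yN$ with $N$ pure-injective. Indeed, given such an $E$, consider the intersection of the kernels of all morphisms $E\to yN$. It lies in $\mathcal S$ by injectivity of the $yN$, so it is zero. As $\mathcal H$ is well-powered, $E$ embeds in some $\prod yN_i=y(\prod N_i)$, and so is a summand of it. Hence $E\cong yN$ for a summand $N$ of $\prod N_i$.

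Put $T=qy$. For $M\in\mathcal K$ and pure-injective $N$ we have
$$\mathrm{Hom}(qM,TN)\cong\mathrm{Hom}(M,yN)\cong\mathrm{Hom}(LM,N).\tag{2}$$
Taking $M=yX$ shows that
$$T:\mathrm{Hom}(X,N)\to\mathrm{Hom}(TX,TN)\ \text{ is bijective for pure-injective }N.\tag{3}$$
So $T$ restricts to an equivalence $\mathrm{Pinj}(\mathcal D)\simeq\mathrm{Inj}(\mathcal G)$.

Since $\mathcal G$ has enough injectives, (2) also shows that $q$ inverts every morphism of $\mathcal K$ that $L$ inverts. Applied to the unit $M\to yLM$, this gives $q|_{\mathcal K}\cong TL$. Applied to $\varinjlim yX_i\to y\varinjlim X_i$, it shows that $T$ preserves directed colimits.

From $q|_{\mathcal K}\cong TL$ we see that $q$ preserves injectives and products of injectives. It is left exact, and every object is a kernel of a morphism between injectives. So $q$ preserves all products, hence all limits, and has a left adjoint $l$. This adjoint is exact because $q$ preserves injectives, and fully faithful because $s$ is.

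Thus $(\mathcal H,q,l)$ is a presentation of $\mathcal G$, and $T=qy$ is an interpretation functor. It takes values in $\mathrm{Abs}(\mathcal G)$, since $(TX)^U\cong T(X^U)$ is injective.

**Step 3: essential surjectivity.** Let $A\in\mathrm{Abs}(\mathcal G)$. The morphism $d_A$ of Proposition 3(c) is isomorphic to $Tf$ for some $f:N\to N'$ in $\mathrm{Pinj}(\mathcal D)$. Since $T(f^U)\cong(d_A)^U$ is split, so is $f^U$, by (3).

By (D3b), $f$ has a kernel $k:Z\to N$, and $k^U$ is a kernel of $f^U$. The functor $T$ preserves the latter kernel because $f^U$ is split. So the induced morphism $TZ\to\ker Tf=A$ becomes invertible under $(-)^U$. By Lemma 1(a) it is invertible.

**Step 4: full faithfulness.** Apply Step 3 to $A=TX$. We may take $N=X^U$, with the inclusion $A\to TN$ equal to $T\delta_X$. Then $f\delta_X=0$ by (3), so $\delta_X=ku$ for some $u:X\to Z$.

Both $T\delta_X$ and $Tk$ are kernels of $Tf$, so $Tu$ is invertible. Hence $T(u^U)$ is invertible, then $u^U$ is invertible by (3), and $u$ is invertible by (D3a). Thus $\delta_X$ is a kernel of $f$ and $T\delta_X$ is a kernel of $Tf$. Applying (3) to $N$ and $N'$ and taking kernels gives
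$$\mathrm{Hom}(X',X)\cong\mathrm{Hom}(TX',TX)$$
for every $X'\in\mathcal D$. ∎

## 5. Functors

**Proposition 5.** *Let $\mathcal G$ and $\mathcal G'$ be coherently assembled. Restriction gives equivalences between the categories of:*

(i) *functors $\mathcal G\to\mathcal G'$ preserving limits and directed colimits;*

(ii) *interpretation functors $\mathrm{Abs}(\mathcal G)\to\mathcal G'$;*

(iii) *product-preserving functors $\Psi:\mathrm{Inj}(\mathcal G)\to\mathcal G'$ such that $(\Psi E)^V\to\Psi(E^V)$ is invertible whenever $V$ is an ultrafilter and $E$ and $E^V$ are injective.*

*Proof.* Let $\Psi$ be as in (iii). Let $R$ be its left exact extension to $\mathcal G$, so $RM=\ker(\Psi E^0\to\Psi E^1)$ for an injective copresentation $0\to M\to E^0\to E^1$. Products of injective copresentations are injective copresentations, so $R$ preserves limits. We show in two steps that it preserves directed colimits.

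*$R$ preserves ultraproducts.* Consider the comparison morphisms
$$c_{V,M}:(RM)^V\to R(M^V)$$
for ultrafilters $V$. Both sides are left exact in $M$, so for fixed $V$ it suffices to prove invertibility for injective $M$. For the ultrafilter $U$ of Proposition 3 this holds by hypothesis. So $c_{U,M}$ is invertible for all $M$.

Now let $V$ be arbitrary and $E$ injective. By Lemma 1(b), $c_{U,E^V}\circ(c_{V,E})^U$ is the comparison morphism for the ultrapower $(E^V)^U$ of $E$. That ultrapower is injective by Proposition 3, so the composite is invertible. Hence $(c_{V,E})^U$ is invertible, and so is $c_{V,E}$.

Thus $R$ preserves all ultrapowers. Every family $(M_i)$ is a retract of the constant family with value $\prod M_i$. So $R$ also preserves the ultraproducts $\prod M_i/V=\varinjlim_{J\in V}\prod_{i\in J}M_i$.

*$R$ preserves directed colimits.* Let $(M_i,f_{ij})$ be a directed system with colimit $M$. Choose an ultrafilter $V$ containing all the sets $\{j:j\ge i\}$, and put $P=\prod M_i/V$. The families $(f_{ij})_{j\ge i}$ define compatible morphisms $u_i:M_i\to P$. Let $u:M\to P$ be the induced morphism, and let $v:P\to P^V$ be the ultraproduct of the $u_i$. We claim that
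$$0\to M\xrightarrow{u}P\xrightarrow{\delta-v}P^V\tag{4}$$
is exact.

In $\mathbf{Ab}$, the map $u$ is injective, and $vu=\delta u$ because $u_jf_{ij}=u_i$. If $x=[(m_i)]$ satisfies $vx=\delta x$, then $x=u_i(m_i)$ for some $i$. So (4) is exact in $\mathbf{Ab}$. It is therefore exact in every locally coherent category, by pointwise computation. Applying $q$ to the sequence for $(lM_i)$ proves it in $\mathcal G$, and likewise in $\mathcal G'$.

The functor $R$ sends $\delta-v$ to the corresponding morphism for the system $(RM_i)$. Taking kernels shows that the canonical morphism $\varinjlim RM_i\to RM$ is invertible.

We have shown that restriction from (i) to (iii) is essentially surjective. It is fully faithful, since natural transformations between left exact functors extend uniquely from the injectives.

Finally, a functor $\Phi$ in (ii) restricts to a functor in (iii). By Proposition 3(c), $\Phi A\cong\ker\Phi(d_A)$ naturally in $A$. So $\Phi$ agrees on $\mathrm{Abs}(\mathcal G)$ with the left exact extension of its restriction, and restriction from (ii) to (iii) is faithful. Hence restriction from (i) to (ii) is also an equivalence. ∎

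A limit-preserving functor $\mathcal G\to\mathbf{Ab}$ is representable. Taking $\mathcal G'=\mathbf{Ab}$ therefore gives the following.

**Corollary 6.** *The interpretation functors $\mathrm{Abs}(\mathcal G)\to\mathbf{Ab}$ are, up to isomorphism, the functors $\mathrm{Hom}(C,-)$ with $C\in\mathcal G^{\rm fp}$.*

**Proof of the equivalence in Theorem B.** Proposition 3(d) and Theorem 4 deal with objects. A functor $R$ as in Proposition 5(i) has a left adjoint, which is exact if and only if $R$ preserves injectives.

If $R$ preserves injectives, it maps $\mathrm{Abs}(\mathcal G)$ into $\mathrm{Abs}(\mathcal G')$, because it commutes with reduced powers. The converse follows from Lemma 1(c) and Proposition 3(d). So Proposition 5 restricts to an equivalence between coherent morphisms $\mathcal G\to\mathcal G'$ and interpretation functors $\mathrm{Abs}(\mathcal G)\to\mathrm{Abs}(\mathcal G')$. ∎

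**Proof of Theorem C.** Write $\mathcal D=\mathrm{Abs}(\mathcal G)$ and $\mathcal D'=\mathrm{Abs}(\mathcal G')$. By Proposition 5, it suffices to show that an interpretation functor $\Phi:\mathcal D\to\mathcal G'$ which sends injectives into $\mathcal D'$ takes all its values in $\mathcal D'$. For $A\in\mathcal D$ we have $(\Phi A)^U\cong\Phi(A^U)\in\mathcal D'$. So $\Phi A\in\mathcal D'$ by Proposition 3(b). ∎

## 6. Local coherence and the proof of Theorem A

An object of a Grothendieck category is *finitely generated* if it is not a directed union of proper subobjects. Such objects are closed under quotients and extensions. If $P$ is finitely generated, then
$$\varinjlim\mathrm{Hom}(P,M_i)\to\mathrm{Hom}(P,\varinjlim M_i)\ \text{ is injective.}\tag{5}$$
This holds because the kernel of $M_i\to\varinjlim M_j$ is the directed union of the kernels of the morphisms $M_i\to M_j$.

**Theorem 7.** *For a coherently assembled $\mathcal G$ the following are equivalent.*

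(i) *$\mathcal G$ is locally coherent.*

(ii) *The functors $\mathrm{Hom}(C,-)$, $C\in\mathcal G^{\rm fp}$, jointly reflect isomorphisms in $\mathrm{Abs}(\mathcal G)$.*

(iii) *Every nonzero object receives a nonzero morphism from a finitely presented object.*

(iv) *Every object is the sum of its finitely generated subobjects.*

*Proof.* Put $\mathcal A=\mathcal G^{\rm fp}$ and fix a presentation. We have
$$\mathrm{Hom}(lX,-)\cong\mathrm{Hom}(X,q-),\qquad \mathrm{Hom}(X,-)\cong\mathrm{Hom}(lX,l-).$$
So $X\in\mathcal A$ if and only if $lX\in\mathcal H^{\rm fp}$. Hence $\mathcal A$ is essentially small. As $l$ is exact, $\mathcal A$ is closed under kernels, cokernels and extensions.

**(i)⇒(ii).** Under (i), $\mathcal A$ generates $\mathcal G$.

**(ii)⇒(iii).** Let $\mathcal N=\{M:\mathrm{Hom}(\mathcal A,M)=0\}$. This class is closed under directed colimits. Call a morphism $\sigma:X\to Y$ *good* if $\ker\sigma\in\mathcal N$. An *enlargement* of $\sigma$ is a commutative square $\sigma\to\sigma'$ such that $\sigma'$ is good and $\ker\sigma\to\ker\sigma'$ is monic. Every good $\sigma$ has enlargements of the following two kinds.

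*(α) An enlargement between injective objects.* Embed $X$ in an injective $X'$, and embed the pushout $X'\sqcup_XY$ in an injective $Y'$. The resulting $\sigma':X'\to Y'$ has the same kernel as $\sigma$.

*(β) An enlargement $\sigma':X'\to Y$, which is the identity on $Y$, such that every $C\to Y$ with $C\in\mathcal A$ factors through $\sigma'$.* Let $P$ be the coproduct of the domains of all morphisms $C\to Y$, with $C$ in a skeleton of $\mathcal A$. Let $K'$ be the kernel of the induced morphism $X\oplus P\to Y$. The projection $\pi:K'\to P$ has kernel $K=\ker\sigma$.

Consider $g:C\to K'$ with $C\in\mathcal A$. The morphism $\pi g$ factors through a finite subcoproduct of $P$, so $\ker(\pi g)\in\mathcal A$. Now $g$ maps $\ker(\pi g)$ into $K\in\mathcal N$, and therefore kills it. Thus $\ker g=\ker(\pi g)$. It follows that $\operatorname{im}g\in\mathcal A$ and $\operatorname{im}g\cap K=0$.

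The images of all such $g$ form a directed family $(S_i)$ of subobjects of $K'$. Their union $S$ satisfies $S\cap K=0$.

Moreover $K'/S\in\mathcal N$. To see this, let $C\in\mathcal A$ and lift a given morphism $C\to K'/S$ to some $K'/S_i$. The pullback $C'=C\times_{K'/S_i}K'$ is an extension of $C$ by $S_i$, so lies in $\mathcal A$. Its image in $K'$ is therefore contained in $S$. Since $C'\to C$ is epic, the given morphism is zero.

So $\sigma':(X\oplus P)/S\to Y$, whose kernel is $K'/S$, is the required enlargement.

Now let $M\in\mathcal N$. Starting from $M\to0$, apply (α) and (β) alternately, and let $\sigma_\infty$ be the colimit of the resulting sequence. Its domain and codomain are directed colimits of injectives, so they lie in $\mathrm{Abs}(\mathcal G)$. Its kernel lies in $\mathcal N$ and contains $M$.

For $C\in\mathcal A$, the map $\mathrm{Hom}(C,\sigma_\infty)$ is injective because $\ker\sigma_\infty\in\mathcal N$. It is surjective by (β), because $C$ is finitely presented. By (ii), $\sigma_\infty$ is invertible, so $M=0$.

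**(iii)⇒(iv).** Let $M'$ be the directed union of the finitely generated subobjects $M_i$ of $M$. A morphism $C\to M/M'$ with $C\in\mathcal A$ lifts to some $M/M_i$. The preimage in $M$ of the image of this lift is finitely generated, so is contained in $M'$. Hence the morphism is zero. By (iii), $M=M'$.

**(iv)⇒(i).** We first show that every finitely generated $C$ receives a compact epimorphism from a finitely generated object. Write $lC=\varinjlim B_i$ with $B_i\in\mathcal H^{\rm fp}$. Then $C=\varinjlim qB_i$, so some $qB_i\to C$ is epic. It is compact by (1). By (iv), its restriction to some finitely generated subobject is still epic.

Apply this twice to get compact epimorphisms $P\xrightarrow{b}Q\xrightarrow{a}C$ with $P$ and $Q$ finitely generated. Write $\ker(ab)$ as a directed union of finitely generated subobjects $K_i$, so that $C=\varinjlim P/K_i$. Let $p_i:P\to P/K_i$ be the projection.

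By compactness, $a$ lifts to some $a':Q\to P/K_i$. The morphisms $a'b$ and $p_i$ have the same composite to $C$. By (5) we may increase $i$ so that $p_i=a'b$. In particular $p_i$ is compact.

We claim that $P/K_i$ is finitely presented. Given $\varphi:P/K_i\to\varinjlim M_j$, the composite $\varphi p_i$ lifts to some $M_j$. By (5), after increasing $j$ this lift kills $K_i$, and so it gives a lift of $\varphi$. Together with (5) for $P/K_i$, this proves the claim.

So every finitely generated object is a quotient of an object of $\mathcal A$, and $\mathcal A$ generates $\mathcal G$. As $\mathcal A$ is closed under kernels, $\mathcal G$ is locally coherent. ∎

**Lemma 8.** *Let $\mathcal G$ be coherently assembled and $X\in\mathrm{Abs}(\mathcal G)$. Taking kernels in $\mathcal G$ identifies $\mathcal L(X)$ with the lattice of subobjects of $X$ in $\mathcal G$. Consequently $\mathrm{Abs}(\mathcal G)$ satisfies (D4) if and only if $\mathcal G$ is locally coherent.*

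*Proof.* Let $f:X\to Y$ and $g:X\to Z$ be morphisms of $\mathrm{Abs}(\mathcal G)$. If $f\preceq g$, then $\ker f\subseteq\ker g$, since diagonals are monic. If $\ker f\subseteq\ker g$, then $\delta g:X\to Z^U$ factors through $f$, since $Z^U$ is injective. Every subobject of $X$ is the kernel of a morphism to an injective object. This proves the first assertion.

The compact elements of a subobject lattice in $\mathcal G$ are the finitely generated subobjects. Every object of $\mathcal G$ embeds in an object of $\mathrm{Abs}(\mathcal G)$. So (D4) is equivalent to Theorem 7(iv). ∎

**Proof of Theorem A.** Suppose $\mathcal D$ is definable. By (F1), $\mathcal D\simeq\mathrm{Abs}(\mathcal H)$ with $\mathcal H$ locally coherent. Conditions 2 and 3 follow from Proposition 3(d), Lemma 8 and Theorem 7.

Suppose condition 2 holds. By Theorem 4, $\mathcal D\simeq\mathrm{Abs}(\mathcal G)$. By Lemma 8, $\mathcal G$ is locally coherent. So $\mathcal D$ is definable.

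Suppose condition 3 holds. Axioms (D2) and (D3a) hold in $\mathbf{Ab}$. They therefore hold in $\mathcal D$, because the interpretation functors to $\mathbf{Ab}$ preserve the constructions involved and jointly reflect isomorphisms. By Theorem 4, $\mathcal D\simeq\mathrm{Abs}(\mathcal G)$. By Corollary 6, $\mathcal G$ satisfies Theorem 7(ii). So $\mathcal G$ is locally coherent and $\mathcal D$ is definable. ∎

The last assertion of Theorem B now follows from Theorem A, Proposition 3(d) and Lemma 8.

## 7. Examples

The first two examples show that Theorem B strictly extends $\mathbb{COH}\simeq\mathbb{DEF}$, so (D4) cannot be omitted from Theorem A. The third shows that (D3b) cannot be omitted from condition 2 or condition 3.

### Almost modules

Let $O$ be a valuation domain with value group $\mathbb R$ and maximal ideal $\mathfrak m$. The category $\mathcal H=\mathrm{Mod}\,O$ is locally coherent. Let $\mathcal G$ be its quotient by the modules annihilated by $\mathfrak m$. Since $\mathfrak m$ is flat and idempotent, the quotient functor has an exact, fully faithful left adjoint $l$, induced by $\mathfrak m\otimes_O-$ [GR, §2.2]. So $\mathcal G$ is coherently assembled.

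If $C\in\mathcal G^{\rm fp}$, then $lC$ is a finitely presented module with $\mathfrak m\,lC=lC$. Hence $C=0$ by Nakayama's lemma. By Corollary 6, $\mathrm{Abs}(\mathcal G)$ is a nonzero category satisfying (D1)–(D3) on which every interpretation functor to $\mathbf{Ab}$ vanishes. In particular, the categories of Theorem B cannot in general be recovered from their small abelian categories of interpretation functors.

### Soft sheaves

**Proposition 9.** *Let $X$ be a compact Hausdorff space and $k$ a field. The category of soft sheaves of $k$-vector spaces on $X$ satisfies (D1)–(D3). It is definable if and only if $X$ is totally disconnected.*

*Proof.* Let $Y$ be the spectral space of prime filters in the lattice of open subsets of $X$. The category $\mathrm{Sh}(Y;k)$ is locally coherent, its finitely presented objects being the constructible sheaves.

Let $i:X\to Y$ send a point to its filter of open neighbourhoods, and let $r:Y\to X$ send a prime filter to its limit. These maps are continuous, $ri=\mathrm{id}$, and $ir(y)$ lies in the closure of $y$. So $r^*$ is left adjoint to $i^*$, with invertible unit and with counit given by the specialisation maps on stalks. Thus $(\mathrm{Sh}(Y;k),i^*,r^*)$ is a presentation of $\mathcal G=\mathrm{Sh}(X;k)$.

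We show that $\mathrm{Abs}(\mathcal G)$ consists of the soft sheaves. Write $A(Z)$ for the sections of $A$ over a closed set $Z$. Sections over closed sets commute with directed colimits, and sections over open sets commute with products. So for closed sets with $Z\subseteq\operatorname{int}Z'$ there are natural maps
$$A(Z')^F\to A^F(Z),\qquad A^F(Z')\to A(Z)^F.$$
They interleave the two inverse systems, and hence for open $W$,
$$A^F(W)\cong\varprojlim_{Z\subseteq W\text{ closed}}A(Z)^F .$$
Recall also that over a field the injective sheaves are the flabby ones.

Suppose $A^F$ is flabby. A section $a\in A(Z)$ extends to an open neighbourhood of $Z$, and the diagonal image of this extension extends to an element of $A^F(X)=A(X)^F$. Some component of that element restricts to $a$. So $A$ is soft.

Conversely, let $A$ be soft. By (F2), choose $U$ such that the presheaf $Z\mapsto A(Z)^U$ on closed sets is algebraically compact. A section of $A^U$ over $W$ is a compatible family $(a_Z)$. By softness, the system of equations $x|_Z=a_Z$ is finitely solvable for $x\in A(X)^U$. So it is solvable, and $A^U$ is flabby.

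The subobject lattice of the constant sheaf $k_X$ is the lattice of open subsets of $X$. It is algebraic only if $X$ is totally disconnected. In that case $X$ is spectral and $\mathcal G$ is locally coherent. Now apply Lemma 8 and Theorem A. ∎

Global sections form a faithful interpretation functor on soft sheaves, since they surject onto every stalk. Taking $X=[0,1]$ shows that "jointly reflect isomorphisms" in Theorem A cannot be replaced by "are jointly faithful".

### A weakly definable category which is not definable

Let $\mathcal D\subseteq\mathbf{Ab}$ consist of the groups $A$ such that every homomorphism $\mathbb Z\to A$ extends to the profinite completion $\widehat{\mathbb Z}$. This subcategory is closed under products, directed colimits and quotients. It contains all pure-injective groups, since $\mathbb Z\to\widehat{\mathbb Z}$ is pure. It does not contain $\mathbb Z$, which is not pure-injective and so is not a summand of $\widehat{\mathbb Z}$.

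As a small-injectivity class, $\mathcal D$ is accessible [AR, 4.8]. It inherits (D2) and (D3a) from $\mathbf{Ab}$, and its inclusion in $\mathbf{Ab}$ reflects isomorphisms.

Take $U$ as in (F2) for $\mathbb Z$. Every homomorphism $f:X\to Y$ is $\preceq$-equivalent to $\delta f:X\to Y^U$, and $Y^U\in\mathcal D$. So for $X\in\mathcal D$ the lattice $\mathcal L(X)$ is the same as in $\mathbf{Ab}$, and (D4) holds.

However, (D3b) fails for $p:\widehat{\mathbb Z}\to\widehat{\mathbb Z}/\mathbb Z$. The morphism $p^U$ is split, being a pure epimorphism with pure-injective kernel $\mathbb Z^U$. Suppose $p$ had a kernel $Z$ in $\mathcal D$ preserved by $(-)^U$. The induced map $Z\to\mathbb Z$ would become invertible under $(-)^U$, and so would be invertible. This contradicts $\mathbb Z\notin\mathcal D$. By Theorem A, $\mathcal D$ is not definable.

Nor is $\mathcal D$ definable in the non-additive sense of [KR]. Suppose it were a definable subcategory of a locally finitely presentable category $\mathcal E$. Every object of an additive category has a unique abelian group structure. So $\mathcal D$ would be equivalent to the category of abelian group objects of $\mathcal E$ with underlying object in $\mathcal D$. That is a definable subcategory of the locally finitely presentable additive category $\mathrm{Ab}(\mathcal E)$, a contradiction. This answers the first question of [KR, §2.3] negatively, as its authors expected.
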